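\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\wH}{\widehat{\mathcal H}}
\newcommand{\wG}{\widehat G}
\newcommand{\wF}{\widehat F}
\newcommand{\sub}{\subseteq}
\newcommand{\lgdim}{\operatorname{lgdim}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Definable groups and one-parameter subgroups]{Covers of definably compact groups via long one-parameter subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

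\begin{document}

\begin{abstract}
We give an elementary proof of the two structure theorems of Eleftheriou and Peterzil for definably compact groups in o-minimal expansions of ordered groups. The semi-linear part of the universal cover is built from one-parameter subgroups, which are found by ordinary cell decomposition. The argument treats abelian and non-abelian groups together and includes the linear case.
\end{abstract}
\maketitle

\section{Introduction}

Eleftheriou and Peterzil \cite{EP2} showed that a definably compact group in an o-minimal expansion of an ordered group is, up to a cover, a central extension of a group that lives in a real closed field by a semi-linear group. This carried out a reduction proposed in \cite{Pe} and extended the analysis of semi-linear groups in \cite{ES}. Their proof, the only one we know of, starts from the long cone decomposition and the local analysis of groups in \cite{El}. It reaches non-abelian groups through \cite{HPP}. Its last step is the quotient theorem of \cite{EP1}, which rests on the solution of Pillay's conjecture.

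In this paper we prove both structure theorems (Theorems \ref{thm1} and \ref{thm2} below) without any of these results. Apart from basic o-minimality \cite{vdD}, we use only the general facts listed as Facts \ref{basic}, \ref{univ} and \ref{tri}. We begin with the definitions.

\subsection{The setting}
\emph{Throughout, $\CM=\langle M,<,+,0,\dots\rangle$ is a sufficiently saturated o-minimal expansion of an ordered group.} Definable means definable with parameters. Recall that $\CM$ has definable choice.

\subsection{Short sets and long dimension}
The following notions come from \cite{Pe} and \cite{El}. An element $a\in M$ is \emph{short} if $a=0$ or the ordered set $(0,|a|)$ carries a definable real closed field, and \emph{tall} otherwise. We write $S$ for the set of short elements. A bounded interval is \emph{short} or \emph{long} according as its length is short or tall. A definable set is \emph{short} if it is finite or embeds definably in a power of a short interval.

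A \emph{long box} is a product of closed bounded long intervals. The \emph{long dimension} $\lgdim X$ is the largest $k$ such that $X$ contains a definable homeomorphic image of a long box in $M^k$. We call $X$ \emph{strongly long} if $\lgdim X=\dim X$.

\subsection{Locally definable groups}
A \emph{locally definable group} is a countable directed union of definable subsets of some $M^n$, with group operations that are definable on each of them. By saturation, every definable subset of the group lies in one of these sets. A map is \emph{locally definable} if its restrictions to definable sets are definable. A subgroup is \emph{compatible} if it meets every definable set in a definable set. The dimension and long dimension of the group are the maxima over its definable subsets, and the group is \emph{short} if all these subsets are short. A \emph{cover} is a surjective locally definable homomorphism with zero-dimensional kernel.

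\subsection{The structure theorems}
The first result is \cite[Theorem 1.1]{EP2}.

\begin{theorem}\label{thm1}
Let $G$ be a definably compact, definably connected group with $\lgdim G=k$, and let $\wF:\wG\to G$ be its universal cover. There is an exact sequence of locally definable groups and maps
\[
0\longrightarrow \wH\overset{i}{\longrightarrow}\wG\overset{\pi}{\longrightarrow}\CU\longrightarrow 1
\]
in which $\wH$ is the open connected subgroup of $\langle M^k,+\rangle$ generated by a long box $\prod_{j=1}^k[-e_j,e_j]$, the group $i(\wH)$ is central, and $\CU$ is generated by a short definable set.

Moreover, $\CH=\wF(i(\wH))$ is a connected, strongly long, locally definable subgroup of $G$, and it contains every other such subgroup.
\end{theorem}

The second result makes the short quotient definable.

\begin{theorem}\label{thm2}
With $G$, $\wH$ and $\CH$ as above, there are a cover $\overline F:\overline G\to G$ with $\ker\overline F\simeq\Z^k$ and a locally definable central extension
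\[
0\longrightarrow \wH\longrightarrow\overline G\longrightarrow\overline K\longrightarrow 1
\]
in which $\overline K$ is a definable, definably compact, short group. If $G$ is abelian, so is $\overline G$. There are also a locally definable central extension $G'$ of $\overline K$ by $\CH$ and a cover $F':G'\to G$.
\end{theorem}

This is \cite[Theorem 1.3]{EP2} with a small improvement. There the kernel is computed for abelian $G$, up to a finite summand, and \cite[Section 5]{EP2} asks whether that summand can be removed. We do not revisit the application to compact domination in \cite[Section 7]{EP2}.

\subsection{The method and its sources}
The proof has three parts.
\begin{enumerate}
\item An induction on cells covers the image of a bounded set in $\wG$ by a short set times finitely many central one-parameter subgroups (Proposition \ref{main}).
\item We take as few one-parameter subgroups as possible. Their product is then $\wH$, and it embeds as a compatible subgroup because $\wG$ has no proper connected cover.
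\item We map the center of $\wG$ to a real vector space by the limit construction of Hyers \cite{Hy}. Theorem \ref{thm2} then amounts to completing a basis.
\end{enumerate}

Several ideas are taken from the original proof. Two nearby translates of a long set differ by a map into a short set; this is used in \cite[Claim 3.7]{EP2} and underlies our Lemma \ref{rigid}. The quotient in Claim \ref{key} is a form of the group $\widehat D$ of \cite[Section 4]{EP2}, and the reason it exists is that of \cite[Claim 4.2]{EP2}. The maximality of $\CH$ is proved much as in \cite[Lemma 4.4]{EP2}. Choosing a lattice in a Euclidean image of the group goes back to \cite{EP1}, where the image comes from $\CU/\CU^{00}$.

\subsection{Notation}
For $x\in M^n$ or $x\in\R^n$, we let $|x|$ be the maximum norm. For $e>0$ in $M$, we let $M_e=\bigcup_{n}[-ne,ne]$. For $p\in M^n$ and $t\in M$, we write $p+t$ for the result of adding $t$ to the last coordinate of $p$. Subintervals are always infinite.

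\section{Preliminaries I: locally definable groups}

A locally definable group $\Gamma$ is a topological group with countably many definable charts \cite[Theorem 4.8]{BO}. Locally definable homomorphisms are continuous, and a definable map from a subset of $M^n$ into $\Gamma$ is continuous on the cells of a suitable decomposition. The group is \emph{connected} if it has no proper nonempty clopen subset whose intersections with definable sets are definable. For example, $M_e$ is connected.

By o-minimality and saturation, $\Gamma$ is zero-dimensional if and only if it is discrete, if and only if it is countable, if and only if its definable subsets are finite.

\begin{fact}\label{basic}
Let $\Gamma$ be a locally definable group.
\begin{enumerate}[(i)]
\item \cite[Theorem 4.2]{Ed} If $N$ is a compatible normal subgroup, then $\Gamma/N$ and the quotient map are locally definable, and $\dim\Gamma=\dim N+\dim\Gamma/N$.
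\item \cite[Proposition 1]{BE} $\Gamma$ has a connected compatible subgroup $\Gamma^0$ of countable index.
\end{enumerate}
\end{fact}

The next observation is standard; see \cite[Fact 2.3]{EP1}.

\begin{lemma}\label{conn}
Let $\Gamma$ be connected and $\Gamma'$ a locally definable subgroup. If $\Gamma'$ is open and compatible, or has countable index, then $\Gamma'=\Gamma$.
\end{lemma}

\begin{proof}
Open subgroups are closed, which gives the first case. If the index is countable, then $\Gamma'$ has full dimension and so is open. It is also compatible, by saturation, since both $\Gamma'$ and its complement are countable unions of definable sets.
\end{proof}

In view of Fact \ref{basic}(ii), a group is therefore connected exactly when it has no proper locally definable subgroup of countable index. Hence finite products and locally definable homomorphic images of connected groups are connected.

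\begin{fact}[\cite{EE}]\label{univ}
A definably connected group $G$ has a universal cover $\wF:\wG\to G$. That is, $\wG$ is connected, and for every cover $p:\Gamma\to G$ with $\Gamma$ connected there is a locally definable homomorphism $h:\wG\to\Gamma$ with $ph=\wF$.
\end{fact}

\begin{lemma}\label{sc}
Every cover $p:\Gamma\to\wG$ with $\Gamma$ connected is injective.
\end{lemma}

\begin{proof}
Choose $h:\wG\to\Gamma$ with $\wF ph=\wF$. The image of $h$ has countable index, so $h$ is onto. The map $g\mapsto ph(g)g^{-1}$ takes values in the countable group $\ker\wF$, so the subgroup fixed by $ph$ has countable index. Thus $ph$ is the identity, and $p$ is injective.
\end{proof}

\section{Preliminaries II: long boxes and one-parameter subgroups}

\subsection{Long boxes}
An open interval in a real closed field is in definable order-preserving bijection with the field, and doubling maps $(0,a)$ onto $(0,2a)$. So $S$ is a convex subgroup of $M$, and any two short open intervals are in definable bijection. It follows that finite unions and products of short sets are short. By definable choice, so are their definable images.

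\begin{fact}\label{tri}
\begin{enumerate}[(i)]
\item \cite{LP,PS} If $S=\{0\}$, then $\CM$ is elementarily equivalent to a reduct of an ordered vector space over an ordered division ring. In particular, for an interval $J$, every definable map $g:J\times(0,a)\to M^d$ has the form $g_1(x)+g_2(s)$ on some box $J'\times(0,a')$.
\item Every definably compact group is in definable bijection with a bounded set.
\end{enumerate}
\end{fact}

Part (ii) is \cite[Lemma 7.1]{Pe} when $\CM$ is semi-bounded. Otherwise $M$ carries a definable real closed field and so embeds definably in a bounded interval.

The following properties are known from \cite{Pe,El}. We include direct proofs.

\begin{lemma}\label{box}
\begin{enumerate}[(i)]
\item A definable map from a long interval to a short set is constant on a subinterval.
\item If finitely many definable sets cover a long box in $M^n$, then one of them contains a long box.
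\item A definable map from a long box in $M^n$ to a short set is constant on a long box.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for a finite target, so assume that the target is $I^d$ with $I$ short. By the monotonicity theorem, there is a long subinterval on which each coordinate is continuous and either constant or strictly monotone. A strictly monotone coordinate would pull a real closed field back to this subinterval, so all coordinates are constant.

(ii) Let the box be $P\times J$ and the sets be $X_l$. Choose $N$ such that, for each $y\in P$, the fibers of the $X_l$ over $y$ have fewer than $N$ boundary points in total. Take disjoint closed long intervals $J_1,\dots,J_N\sub J$. For each $y$, some $J_j$ contains no boundary point. Hence the sets $\{y:\{y\}\times J_j\sub X_l\}$ cover $P$, and we conclude by induction on $n$.

(iii) Let $D_j$ be the set of points where the map is not locally constant in the $j$-th variable. By (i), no $D_j$ contains a long box. By (ii), some long box misses every $D_j$, and the map is constant on it.
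\end{proof}

By (ii), a definable injection on a long box is continuous on a smaller long box, and hence a homeomorphism there. So long dimension can be computed with definable injections.

\subsection{One-parameter subgroups}
\emph{For the rest of this section, $\Gamma$ is a connected locally definable group.}

\begin{lemma}\label{rigid}
Let $U\sub M^n$ be definable and open, $u_0\in U$, and $J$ a closed long interval. Let $h:U\times J\to\Gamma$ be definable and continuous, with $h(u_0,x)=1$ for all $x$. Then for every $u$ near $u_0$, the map $h(u,\cdot)$ is constant on some subinterval of $J$.
\end{lemma}

\begin{proof}
Let $W$ be a chart around $1$. Since $J$ is closed and bounded, $h(u,J)\sub W$ for all $u$ near $u_0$. If $S\neq\{0\}$, we may take $W$ short, and Lemma \ref{box}(i) applies.

Suppose that $S=\{0\}$, and identify $W$ with an open subset of $M^d$. If the lemma fails, then for each small $s>0$ we can definably choose a counterexample $u(s)$ with $|u(s)-u_0|<s$. By Fact \ref{tri}(i), we have $h(u(s),x)=g_1(x)+g_2(s)$ for $x$ in a subinterval $J'$ and all small $s$. For $x,x'\in J'$, the difference $h(u(s),x)-h(u(s),x')$ is then independent of $s$ and tends to $0$ with $s$. So $h(u(s),\cdot)$ is constant on $J'$, a contradiction.
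\end{proof}

\begin{defn}
A \emph{line} in $\Gamma$ is a locally definable homomorphism $\phi:M_e\to\Gamma$ with $e$ tall.
\end{defn}

\begin{lemma}\label{central}
The image of a line is central.
\end{lemma}

\begin{proof}
Apply Lemma \ref{rigid} to $h(g,x)=\phi(x)g\phi(-x)$, for $g$ in a chart around $1$ and $x\in[0,e]$. It shows that each $g$ near $1$ commutes with $\phi(t)$ for all small $t$. The set of $t$ such that $\phi(t)$ commutes with $g$ is then an open compatible subgroup of $M_e$, so it is all of $M_e$. Hence the centralizer of $\phi([0,e])$ is an open compatible subgroup of $\Gamma$, so it is all of $\Gamma$.
\end{proof}

Let $X\sub M^n$ be open and $f:X\to\Gamma$ definable and continuous. We define an equivalence relation on $X$ by
\[
p\sim p'\iff f(p+t)f(p)^{-1}=f(p'+t)f(p')^{-1}\ \text{ for all $t$ near $0$.}
\]
It is definable, and it is unchanged by restriction to an open subset.

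\begin{lemma}\label{class}
If $X$ contains $\{p+x:x\in J\}$ for some point $p$ and closed long interval $J$, then some $\sim$-class has nonempty interior.
\end{lemma}

\begin{proof}
For $u$ in a small open box $U$ around $0\in M^n$ and $x\in J$, let
\[
h(u,x)=f(p+x)^{-1}f(p+x+u).
\]
By Lemma \ref{rigid}, after shrinking $U$, each $h(u,\cdot)$ is constant on a subinterval. So the set of $(u,x)$ such that $h(u,\cdot)$ is constant near $x$ has dimension $n+1$, and it contains an open box $U'\times J'$. On this box,
\[
f(p+x+u)=f(p+x)\,c(u)
\]
for some function $c$. Fix $x\in J'$. For $u\in U'$ and $t$ near $0$, the factor $c(u)$ cancels in $f(p+x+u+t)f(p+x+u)^{-1}$, and we get $p+x+u\sim p+x$. Thus the open set $p+x+U'$ lies in one class.
\end{proof}

\begin{prop}\label{main}
Let $X$ be a bounded definable set and $f:X\to\Gamma$ a definable map. Then there are images $L_1,\dots,L_m$ of lines and a short definable set $B\sub\Gamma$ such that $f(X)\sub L_1\cdots L_mB$.
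\end{prop}

\begin{proof}
We prove the statement for bounded $X\sub[-a,a]^r\times M^n$, where $a$ is any short element, by induction on $r+2n$. If $n=0$, then $f(X)$ is short. Let $n>0$.

We may partition $X$ into finitely many definable sets and treat them separately. A cell that is not open projects injectively when a suitable coordinate is omitted, so induction applies to it. We may therefore assume that $X$ is open and $f$ is continuous. Let $R$ be the set of points that are interior to their $\sim$-class. After a further decomposition, it remains to treat an open cell
\[
C=\{(y,x):y\in Y,\ \alpha(y)<x<\beta(y)\}
\]
that is contained in $R$ or disjoint from $R$. Let $e=\sup_Y(\beta-\alpha)$.

\medskip\noindent{\bf Case 1: $e$ is short.} The map $(y,x)\mapsto(x-\alpha(y),y)$ embeds $C$ in $[-a',a']^{r+1}\times M^{n-1}$, where $a'=\max(a,e)$. Induction applies.

\medskip\noindent{\bf Case 2: $e$ is tall.} Some fiber of $C$ is long, so $C$ meets $R$ by Lemma \ref{class}. Hence $C\sub R$. Since $C$ is definably connected, it lies in a single class.

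Suppose that $p,p',p+t,p'+t\in C$. For every $s$ between $0$ and $t$ we have $p+s\sim p'+s$. So the definable map $s\mapsto f(p+s)^{-1}f(p'+s)$ is locally constant on that interval, and hence constant. Comparing its values at $0$ and $t$, we see that
\[
\phi(t)=f(p+t)f(p)^{-1}\qquad(p,\ p+t\in C)
\]
does not depend on $p$. This gives a definable map $\phi:(-e,e)\to\Gamma$.

If $|s|+|t|<e$, we can choose $p$ with $p,p+s,p+s+t\in C$, and so $\phi(s+t)=\phi(t)\phi(s)$. Consequently $\phi$ extends to a line $M_e\to\Gamma$, by setting $\phi(t)=\phi(t/N)^N$ for any large enough integer $N$. With $\mu=(\alpha+\beta)/2$ we have
\[
f(y,x)=\phi(x-\mu(y))\,f(y,\mu(y))\qquad\text{on }C.
\]
We finish by applying induction to the map $y\mapsto f(y,\mu(y))$ on $Y$.
\end{proof}

\section{The universal cover of $G$}\label{sec4}

We now prove Theorem \ref{thm1}. Let $\Lambda=\ker\wF$. By saturation, some definable subset of $\wG$ maps onto $G$. So there is a definable section $\sigma:G\to\wG$ of $\wF$ with $\sigma(1)=1$, and $\wG=\Lambda\,\sigma(G)$.

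By Fact \ref{tri}(ii) and Proposition \ref{main}, there are lines $\phi_j:M_{e_j}\to\wG$, $j=1,\dots,m$, and a short set $B$ such that $\sigma(G)\sub i(\wH)B$, where
\[
\wH=\prod_{j=1}^m M_{e_j},\qquad i(x_1,\dots,x_m)=\phi_1(x_1)\cdots\phi_m(x_m).
\]
\emph{We choose these data with $m$ minimal.} By Lemma \ref{central}, the map $i$ is a locally definable homomorphism with central image. The group $\wH$ is open in $M^m$, connected, and generated by $Q=\prod_j[-e_j,e_j]$. Note that $S^m\sub Q$.

\step{1} We first use the minimality of $m$.

\begin{claim}\label{discrete}
The kernel of $i$ is discrete.
\end{claim}

\begin{proof}
Let $C$ be the definably connected component of $0$ in $Q\cap\ker i$. Suppose that $C$ has a point with $|x_j|=e_j$. Then the $j$-th projection of $C$ contains $[0,e_j]$ or $[-e_j,0]$, so $\ker i$ projects onto $M_{e_j}$. We could then discard $\phi_j$ without changing $i(\wH)$, contrary to minimality.

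Hence $C$ lies in the interior of $Q$, and so it is clopen in $\ker i$. The set $\{2x:x\in C\}$ is a definably connected subset of $\ker i$ containing $0$, so it is contained in $C$. Thus $c=\sup_{x\in C}|x|$ satisfies $2c\le c$. Therefore $C=\{0\}$, and $0$ is isolated in $\ker i$.
\end{proof}

\step{2} Let $\CB=\langle B\rangle^0$, a connected short locally definable group. The subgroup $i(\wH)\CB$ has countable index in $\wG=\Lambda\,i(\wH)\langle B\rangle$. By Lemma \ref{conn},
\begin{equation}\label{prod}
\wG=i(\wH)\,\CB .
\end{equation}

\begin{claim}\label{key}
$i^{-1}(\CB)\sub S^m$.
\end{claim}

\begin{proof}
Consider the surjective homomorphism $\wH\times\CB\to\wG$ given by $(x,b)\mapsto i(x)b$. Let $N$ be its kernel, and let $N_0=N\cap(S^m\times\CB)$, a normal subgroup of $\wH\times\CB$. We must show that $N=N_0$.

Take a definable $Y\sub N$, and let $D$ be a definably connected component of its projection to $\wH$. By Claim \ref{discrete}, $i$ is a finite-to-one map from $D$ into a definable subset of $\CB$, which is short. If a coordinate projection of $D$ were a long interval, definable choice would give a finite-to-one map from that interval to a short set, contradicting Lemma \ref{box}(i). So $D$ lies in one coset of $S^m$.

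It follows that $Y$ is a finite union of definable sets, each contained in a coset of $N_0$. Hence $N_0$ is compatible and $N/N_0$ is zero-dimensional. The induced map $(\wH\times\CB)/N_0\to\wG$ is thus a cover with connected domain. By Lemma \ref{sc}, $N=N_0$.
\end{proof}

\step{3} We can now form the exact sequence. By Claim \ref{key}, $\ker i\sub Q$. So by Claim \ref{discrete}, $\ker i$ is a finite subgroup of $M^m$, and $i$ is injective.

Let $Y\sub\wG$ be definable. By (\ref{prod}) and saturation, $Y\sub i(nQ)\CB$ for some $n$. Claim \ref{key} then gives
\begin{equation}\label{proper}
i^{-1}(Y)\sub nQ+S^m\sub(n+1)Q .
\end{equation}
Hence $i(\wH)$ is compatible, and we have a locally definable quotient map $\pi:\wG\to\CU=\wG/i(\wH)$. By (\ref{prod}), the group $\CU$ is generated by the short set $\pi(B)$. In particular, $\CU$ is short.

\step{4} It remains to identify $m$ and $\CH=\wF(i(\wH))$. The map $\wF i$ has zero-dimensional kernel, so $\CH$ is a connected locally definable group of dimension $m$. Also, $\wF i$ is finite-to-one on $Q$, so $Q$ splits into finitely many definable sets on which it is injective. One of them contains a long box, by Lemma \ref{box}(ii). Thus $\CH$ is strongly long and $m\le k$.

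Conversely, let $f$ be a definable injection of a long box $P\sub M^l$ into $G$. By Lemma \ref{box}(iii), we can shrink $P$ so that $\pi\sigma f$ is constant. Then
\begin{equation}\label{coset}
\text{the $l$-dimensional set $\sigma f(P)$ lies in one coset of $i(\wH)$.}
\end{equation}
Hence $l\le m$, and we conclude that $m=k$.

Finally, let $\CV\le G$ be connected, strongly long and locally definable, of dimension $l$. The group $\widehat\CV=\wF^{-1}(\CV)$ also has dimension $l$. Applying (\ref{coset}) to an injection into $\CV$, we get $\dim(\widehat\CV\cap i(\wH))=l$. So $\pi(\widehat\CV)$ is zero-dimensional, and hence countable. It follows that $\CV\cap\CH$ has countable index in $\CV$, and $\CV\sub\CH$ by Lemma \ref{conn}. This proves Theorem \ref{thm1}.\qed

\section{Passing to a definable short quotient}

We keep the notation of Section \ref{sec4} and prove Theorem \ref{thm2}. Let $Z$ be the center of $\wG$. By Lemma \ref{conn}, applied to centralizers, an element of $\wG$ with countably many conjugates is central. Thus $\Lambda\sub Z$, and $\wG$ is abelian whenever $G$ is.

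\step{1} We map $Z$ to a real vector space. Define $q:\wG\to\Lambda$ by $g=q(g)\,\sigma(\wF g)$. This map is locally definable and is the identity on $\Lambda$. We have
\begin{equation}\label{quasi}
q(gh)=q(g)\,q(h)\,c(\wF g,\wF h),\qquad c(x,y)=\sigma(x)\sigma(y)\sigma(xy)^{-1}.
\end{equation}
The map $c:G^2\to\Lambda$ is definable, so it has finitely many values. Let $\Lambda_1$ be the group they generate. By (\ref{quasi}), $q^{-1}(\Lambda_1)=\Lambda_1\sigma(G)$ is a locally definable subgroup of $\wG$. It has countable index, so it equals $\wG$, and $\Lambda=\Lambda_1$ is finitely generated. Fix a surjective homomorphism $\tau:\Lambda\to\Z^d$ with finite kernel.

\begin{claim}\label{rho}
There is a homomorphism $\rho:Z\to\R^d$ extending $\tau$ such that a set $Y\sub Z$ is contained in a definable subset of $\wG$ if and only if $\rho(Y)$ is bounded.
\end{claim}

\begin{proof}
Let $\psi=\tau q$. By (\ref{quasi}), there is a real number $D$ with
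\[
|\psi(gh)-\psi(g)-\psi(h)|\le D\qquad\text{for all }g,h\in\wG.
\]
Therefore $\rho(z)=\lim_n 2^{-n}\psi(z^{2^n})$ exists and lies within $D$ of $\psi(z)$. It extends $\tau$, and it is additive on $Z$ because $Z$ is abelian.

So $\rho(Y)$ is bounded exactly when $q(Y)$ is finite. If $Y$ lies in a definable set, then $q(Y)$ is finite, since $\Lambda$ is zero-dimensional. Conversely, if $q(Y)$ is finite, then $Y$ lies in the definable set $q(Y)\sigma(G)$.
\end{proof}

\step{2} We choose a subgroup of $\Lambda$ transverse to $i(\wH)$. Let $L=\prod_j\Z e_j$, so that $L\simeq\Z^k$ and $\wH=L+Q$. By (\ref{proper}) and Claim \ref{rho}, every bounded subset of $\R^d$ has finite preimage in $L$ under $\rho i$. So $\rho i$ maps $L$ isomorphically onto a lattice in a $k$-dimensional subspace $W\sub\R^d$. Since $\rho i(Q)$ is bounded, the group $\rho i(\wH)$ stays within a bounded distance of $W$, and therefore lies in $W$.

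Choose $d-k$ standard basis vectors that span a complement $W'$ of $W$, and set
\[
\Lambda'=\tau^{-1}(W'),\qquad \Delta=i(L)\Lambda',\qquad A=i(\wH)\Lambda'=i(Q)\Delta .
\]
Then $\Lambda/\Lambda'\simeq\Z^k$. The group $i(\wH)\cap\Lambda'$ is torsion-free and lies in the finite group $\ker\tau$, so it is trivial.

\begin{claim}
The group $A$ is compatible in $\wG$, and $\overline K=\wG/A$ is definable, short and definably compact.
\end{claim}

\begin{proof}
The map $\rho$ sends $\Delta$ onto a lattice of $\R^d$, with finite kernel. By Claim \ref{rho}, $\Delta$ therefore meets each definable set in a finite set. For definable $Y\sub\wG$, it follows that
\[
Y\cap A=Y\cap i(Q)\bigl(\Delta\cap i(Q)Y\bigr)
\]
is definable. So $A$ is compatible.

Since $\rho(\Delta)$ is a lattice, we can write $Z=\Delta Y_0$ with $\rho(Y_0)$ bounded. By Claim \ref{rho}, $Y_0\sigma(G)$ lies in a definable set $Y_1$, and $\wG=\Delta Y_1$. Hence $\overline K$ is the image of $Y_1$, so it is definable. It is also an image of the short set $\pi(Y_1)$, so it is short.

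A definable curve in $\overline K$ lifts to a definable curve $\gamma$ in $Y_1$, and it suffices to show that $\gamma$ converges. The curve $\wF\gamma$ converges to some $g\in G$. The section $\sigma$ is continuous at some point, so by translation we obtain a definable section $\sigma'$ that is continuous at $g$. The definable map $t\mapsto\gamma(t)\,\sigma'(\wF\gamma(t))^{-1}$ takes values in $\Lambda$, so it is eventually constant. Thus $\gamma$ converges.
\end{proof}

\step{3} Every subgroup of $\Lambda$ is central and compatible in $\wG$. So we may define
\[
\overline G=\wG/\Lambda',\qquad G'=\wG/(A\cap\Lambda).
\]
The map $\wF$ induces covers $\overline F:\overline G\to G$ and $F':G'\to G$, and $\ker\overline F=\Lambda/\Lambda'\simeq\Z^k$. Both groups map onto $\overline K$, with central kernels
\[
A/\Lambda'\simeq\wH\qquad\text{and}\qquad A/(A\cap\Lambda)\simeq\wF(A)=\CH ,
\]
respectively. All these maps are locally definable. If $G$ is abelian, then so is $\wG$, and hence so is $\overline G$. This proves Theorem \ref{thm2}.\qed

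\end{document}
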